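\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Remark}{Remark}
\newtheorem{Notation}{Notation}

\title{\bf One construction for nine families of surfaces with canonical map of degree 8}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nguyen Bin's theorem on the existence of nine unbounded families of minimal surfaces of general type with canonical degree $8$. All nine come from one $\mathbb Z_2^3$-cover of a Hirzebruch surface, branched on three bisections and some fibers. Seven need no blow-up, and the other two need one ordinary triple point.
\end{abstract}

{\footnotesize\noindent\textbf{Mathematics Subject Classification (2010):} 14J29.\\
\textbf{Key words:} Canonical map, Surface of general type, Abelian cover.}

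\section{Introduction}

Let $X$ be a minimal complex surface of general type, with geometric genus $p_g(X)$ and irregularity $q(X)$. Suppose that its canonical map $\varphi_{|K_X|}$ is generically finite, of degree $d$. Beauville \cite{Be} proved that $d\le 9$ once $\chi(\mathcal O_X)\ge 31$, and Xiao \cite{Xi} proved that $d\le 8$ once $p_g(X)>132$. The value $8$ is attained with arbitrarily large $p_g$ by examples of Beauville, which have $q=3$. A survey of the subject is given in \cite{MP}.

Nguyen Bin found examples with smaller irregularity, and examples whose canonical system has a fixed part. The purpose of this note is to simplify the proof of his result.

\begin{Theorem}[{\cite[Theorem 1]{Bin}}]\label{main}
For every integer $n\ge 2$ and every row of the table below, there is a minimal surface of general type $X$ with the listed properties whose canonical map has degree $8$.
\[
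\begin{array}{|c|c|c|c|c|}
\hline
\text{row} & K_X^2 & p_g(X) & q(X) & |K_X| \text{ base point free}\\ \hline
1 & 16n-8  & 2n+1 & 0 & \text{yes}\\
2 & 16n-16 & 2n   & 0 & \text{yes}\\
3 & 16n-16 & 2n   & 1 & \text{yes}\\
4 & 16n-10 & 2n   & 0 & \text{no}\\
5 & 16n    & 2n+1 & 0 & \text{no}\\
6 & 16n-8  & 2n   & 0 & \text{no}\\
7 & 16n-8  & 2n   & 1 & \text{no}\\
8 & 16n-2  & 2n   & 0 & \text{no}\\
9 & 16n    & 2n   & 1 & \text{no}\\ \hline
\end{array}
\]
\end{Theorem}

The proof in \cite{Bin} starts from two $\mathbb Z_2^3$-covers of $\mathbb F_1$ and imposes seven different singular points on their branch curves. Each case has its own building data, the fixed parts are found through towers of double covers, and the last case requires a contraction.

Here one computation replaces these cases. We branch on three bisections of a Hirzebruch surface and on some fibers. Lowering the class of a bisection by one fiber, and adding two suitably labelled fibers to the branch curve, preserves $p_g$ and $q$, raises $K^2$ by $8$, and creates a fixed curve. An ordinary triple point lowers $K^2$ by $2$. Thus every row is an instance of the formula
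\[
K_X^2=8(p_g(X)-2+v)-2k,
\]
where $v$ counts the exchanges and $k\in\{0,1\}$ counts the triple points.

The ingredients have the following sources. The choice of the group and the configurations for rows 1 and 5 are those of \cite{Bin}. Covers of $\mathbb F_0$ and $\mathbb F_1$ giving rows 1--3 appear in the classification of abelian canonical covers by Doroth\'ee and Gallego \cite{DG}; that work assumes $|K_X|$ base point free, which excludes rows 4--9. Concentrating all canonical forms in one character is a standard method, explained in \cite[\S 3.2]{MP}. The triple point is Burniat's device for bidouble covers, see \cite{Pe,Ca}. The contribution of this note is the exchange above and the resulting uniform proof. Apart from standard surface theory, the proof uses only Pardini's general theory of abelian covers.

\section{$\mathbb Z_2^3$-coverings}

Put $G=\mathbb Z_2^3$. We regard characters as linear forms $\chi\colon G\to\mathbb Z_2$, and write $\equiv$ for linear equivalence. The following is the special case of \cite[Theorem 2.1, Proposition 3.1 and \S 4]{Pa} that we need; see also \cite[\S 3.2]{MP}.

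\begin{Proposition}\label{cover}
Let $Y$ be a smooth projective rational surface. For $0\ne\sigma\in G$, let $D_\sigma\subset Y$ be a smooth curve, possibly empty or disconnected, such that $B=\sum D_\sigma$ is reduced with normal crossings. Suppose that for each $\chi\ne0$ there is a divisor $L_\chi\not\equiv0$ with
\begin{equation}\label{rel}
2L_\chi\equiv\sum_{\chi(\sigma)=1}D_\sigma .
\end{equation}
Then there is a $G$-cover $f\colon X\to Y$ branched on $B$, with $X$ smooth and connected and $f^*D_\sigma=2R_\sigma$, such that:
\begin{enumerate}
\item[\rm(a)] $2K_X\equiv f^*(2K_Y+B)$, and so $K_X^2=2(2K_Y+B)^2$;
\item[\rm(b)] $p_g(X)=\sum_{\chi\ne0}h^0(K_Y+L_\chi)$ and $q(X)=\sum_{\chi\ne0}h^1(K_Y+L_\chi)$;
\item[\rm(c)] if $h^0(K_Y+L_\chi)=p_g(X)>0$ for some $\chi\neq 0$, then
\[
|K_X|=f^*|K_Y+L_\chi|+\sum_{\chi(\sigma)=0}R_\sigma .
\]
\end{enumerate}
\end{Proposition}

We recall how this form follows from the general one. Pardini's relations
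\[
L_\chi+L_{\chi'}\equiv L_{\chi+\chi'}+\sum_{\chi(\sigma)=\chi'(\sigma)=1}D_\sigma \qquad (L_0=0)
\]
follow from \eqref{rel} because $\operatorname{Pic}(Y)$ has no torsion. Her smoothness criterion holds because any two distinct non-zero elements of $G$ are independent. Part (a) comes from the Hurwitz formula $K_X\equiv f^*K_Y+\sum R_\sigma$, and (b) from $f_*\omega_X=\bigoplus_\chi\omega_Y(L_\chi)$. Since $f^*L_\chi\equiv\sum_{\chi(\sigma)=1}R_\sigma$, the Hurwitz formula also shows that the right side of (c) is a subsystem of $|K_X|$, and equality follows by comparing dimensions.

\begin{Notation}\rm
We fix a basis $\sigma_1,\sigma_2,\sigma_3$ of $G$ and call $\sigma$ the \emph{label} of $D_\sigma$. For $\emptyset\ne I\subset\{1,2,3\}$, the character $\chi_I$ is defined by $\chi_I(\sigma_i)=1$ if and only if $i\in I$, and $L_I$ stands for $L_{\chi_I}$. The letters $i,j,l$ denote $1,2,3$ in any order.
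\end{Notation}

\section{Construction}

Theorem \ref{main} will be read off from the following statement.

\begin{Proposition}\label{general}
Let $n\ge2$ and $e\in\{0,1\}$. Let $a=(a_1,a_2,a_3)$ and $b=(b_1,b_2,b_3)$ be triples of non-negative integers such that
\[
a_2,a_3\ge e\qquad\text{and}\qquad a+b=(1,1,1)\ \text{ or }\ (2,0,0).
\]
Let $k\in\{0,1\}$, and if $k=1$ assume that $e=0$ and $a_3=b_1=1$. Put $p=2n+e$ and $v=b_1+b_2+b_3$. Then there is a minimal surface of general type $X$ with canonical map of degree $8$ and
\[
K_X^2=8(p-2+v)-2k,\qquad p_g(X)=p,\qquad
q(X)=\begin{cases}0&\text{if } a+b=(1,1,1),\\ 1&\text{if } a+b=(2,0,0).\end{cases}
\]
The system $|K_X|$ is base point free if $v=0$, and has a non-zero fixed part if $v>0$.
\end{Proposition}

We prove the case $k=0$ in \S\ref{inv} and \S\ref{fix}, and the case $k=1$ in \S\ref{var}.

\subsection{Construction and computation of invariants}\label{inv}

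Let $Y=\mathbb F_e$, with fiber $\Gamma$ and a section $\Delta_0$ such that $\Delta_0^2=-e$. Put
\[
T=2\Delta_0+e\Gamma,\qquad M=\Delta_0+(n+e-1)\Gamma .
\]
Then $K_Y\equiv-T-2\Gamma$ and $2M\equiv T+(p-2)\Gamma$. Since $n\geq 2$, the divisor $M$ is very ample, with $M^2=p-2$, $h^0(M)=p$ and $h^1(M)=0$. The system $|T+m\Gamma|$ is base point free for $m\ge e$ (see \cite[V.2]{Ha}).

We take the following branch curves, all the fibers involved being distinct.
\[
\begin{array}{|l|c|}
\hline
\text{curve} & \text{label}\\ \hline
A_i\in|T+a_i\Gamma| & \sigma_i\\
V_i=\text{a sum of $b_i$ fibers} & \sigma_j+\sigma_l\\
V_0=\text{a sum of $p+2-a_1-a_2-a_3$ fibers} & \sigma_1+\sigma_2+\sigma_3\\ \hline
\end{array}
\]
We choose the fibers first, and then general curves $A_1,A_2,A_3$ in this order. The only system that is not base point free is $|A_1|$ when $e=1$ and $a_1=0$; there we take for $A_1$ the union of $\Delta_0$ and a disjoint section in $|\Delta_0+\Gamma|$. By Bertini's theorem, each $A_i$ is smooth and the total branch curve $B$ is reduced with normal crossings.

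Put $s_i=a_i+b_i$. The right sides of \eqref{rel} are
\begin{align*}
\chi_{123}:&\quad A_1+A_2+A_3+V_0\equiv 3T+(p+2)\Gamma\equiv 2(M-K_Y),\\
\chi_{ij}:&\quad A_i+A_j+V_i+V_j\equiv 2T+(s_i+s_j)\Gamma,\\
\chi_{l}:&\quad A_l+V_i+V_j+V_0 .
\end{align*}
The third is the sum of the first two minus $2(A_i+A_j)$, and $s_i+s_j$ is even. Hence \eqref{rel} holds with
\[
L_{123}=M-K_Y,\qquad L_{ij}=T+\tfrac{s_i+s_j}{2}\,\Gamma,\qquad L_l=L_{123}+L_{ij}-A_i-A_j .
\]
These divisors have degrees $3$, $2$ and $1$ on $\Gamma$, so none is trivial. Let $f\colon X\to Y$ be the cover given by Proposition \ref{cover}.

The cohomology of the divisors $K_Y+L_\chi$ is as follows.
\begin{itemize}
\item $K_Y+L_{123}=M$ has $h^0=p$ and $h^1=0$.
\item $K_Y+L_{ij}\equiv-\Gamma$ has $h^0=h^1=0$, with one exception. If $a+b=(2,0,0)$, then $K_Y+L_{23}\equiv-2\Gamma$, which has $h^0=0$ and $h^1=1$.
\item $K_Y+L_l$ has degree $-1$ on the fibers, so all its cohomology vanishes.
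\end{itemize}
By Proposition \ref{cover}(b), $p_g(X)$ and $q(X)$ are as claimed. Moreover $B\equiv 2L_{123}+v\Gamma$, so
\begin{equation}\label{bican}
2K_Y+B\equiv 2M+v\Gamma .
\end{equation}
This divisor is very ample and has square $4(p-2+v)$. By Proposition \ref{cover}(a), $K_X$ is ample and $K_X^2=8(p-2+v)$. In particular $X$ is minimal and of general type.

\subsection{The fixed part of the canonical system}\label{fix}

The character $\chi_{123}$ accounts for all of $p_g(X)$, and it vanishes exactly on the labels of $V_1,V_2,V_3$. So Proposition \ref{cover}(c) gives
\[
|K_X|=f^*|M|+\tfrac12 f^*(V_1+V_2+V_3).
\]
Since $M$ is very ample, the canonical map is $f$ followed by an embedding of $Y$, and its degree is $8$. The moving part $f^*|M|$ is base point free, and the fixed part $\frac12f^*(V_1+V_2+V_3)$ is zero exactly when $v=0$. This settles the case $k=0$.

\subsection{A variation}\label{var}

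Now let $k=1$, so that $e=0$ and $a_3=b_1=1$. We make $A_3$ pass through a point of $A_2\cap V_1$.

Choose the fibers and $A_1,A_2$ as before. Let $\pi\colon\tilde Y\to Y$ be the blow-up of a point of $A_2\cap V_1$, with exceptional curve $E$. No other chosen curve contains this point. Replace the chosen curves by their strict transforms, keeping their labels. As $T+\Gamma$ is very ample on $\mathbb F_0$, the system $|\pi^*(T+\Gamma)-E|$ is base point free; take a general member $\tilde A_3$, with label $\sigma_3$. By Bertini's theorem, $\tilde A_3$ is smooth and the new branch curve $\tilde B$ is reduced with normal crossings. The curve $E$ is not part of $\tilde B$.

The classes of $\tilde A_2$, $\tilde A_3$, $\tilde V_1$ are the pull-backs of the old classes minus $E$, and the other classes are simply pulled back. These three curves have labels $\sigma_2$, $\sigma_3$, $\sigma_2+\sigma_3$, whose sum is zero. So each character takes the value $1$ on two of these labels or on none, and \eqref{rel} holds with $\tilde L_\chi=\pi^*L_\chi-E$ or $\tilde L_\chi=\pi^*L_\chi$ respectively. These divisors are non-trivial, so Proposition \ref{cover} gives a cover $f\colon X\to\tilde Y$. In the two cases,
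\[
K_{\tilde Y}+\tilde L_\chi\equiv\pi^*(K_Y+L_\chi)\qquad\text{or}\qquad K_{\tilde Y}+\tilde L_\chi\equiv\pi^*(K_Y+L_\chi)+E .
\]
Both divisors have the same cohomology as $K_Y+L_\chi$, because $\mathcal O_E(E)\cong\mathcal O_{\mathbb P^1}(-1)$ has none. Hence $p_g$ and $q$ are unchanged.

The character $\chi_{123}$ falls in the first case, so Proposition \ref{cover}(c) gives
\[
|K_X|=f^*\pi^*|M|+\tfrac12f^*(\tilde V_1+\tilde V_2+\tilde V_3).
\]
The canonical map again has degree $8$, and the fixed part is non-zero. Finally, by \eqref{bican},
\[
2K_{\tilde Y}+\tilde B\equiv\pi^*(2M+v\Gamma)-E .
\]
This divisor is base point free, since $2M+v\Gamma$ is very ample, and its square is $4(p-2+v)-1>0$. So $K_X$ is nef and big, $X$ is minimal and of general type, and $K_X^2=8(p-2+v)-2$. Proposition \ref{general} is proved. \qed

\subsection{Proof of Theorem \ref{main}}

Apply Proposition \ref{general} with the following values of $e$, $a$, $b$ and $k$.
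\[
\begin{array}{|c|c|c|c|c||c|c|c|c|}
\hline
\text{row} & e & a & b & k & v & K_X^2 & p_g(X) & q(X)\\ \hline
1 & 1 & (1,1,1) & (0,0,0) & 0 & 0 & 16n-8  & 2n+1 & 0\\
2 & 0 & (1,1,1) & (0,0,0) & 0 & 0 & 16n-16 & 2n   & 0\\
3 & 0 & (2,0,0) & (0,0,0) & 0 & 0 & 16n-16 & 2n   & 1\\
4 & 0 & (0,1,1) & (1,0,0) & 1 & 1 & 16n-10 & 2n   & 0\\
5 & 1 & (0,1,1) & (1,0,0) & 0 & 1 & 16n    & 2n+1 & 0\\
6 & 0 & (0,1,1) & (1,0,0) & 0 & 1 & 16n-8  & 2n   & 0\\
7 & 0 & (1,0,0) & (1,0,0) & 0 & 1 & 16n-8  & 2n   & 1\\
8 & 0 & (0,0,1) & (1,1,0) & 1 & 2 & 16n-2  & 2n   & 0\\
9 & 0 & (0,0,0) & (2,0,0) & 0 & 2 & 16n    & 2n   & 1\\ \hline
\end{array}
\]
The system $|K_X|$ is base point free in rows 1--3, where $v=0$, and has a non-zero fixed part in rows 4--9, where $v>0$. \qed

\begin{Remark}\rm
Proposition \ref{general} also gives invariants that are not listed in Theorem \ref{main}. Take $e=k=0$ and $a+b=(1,1,1)$, with $v=2$ or $v=3$. The resulting surfaces have canonical degree $8$, $p_g=2n$, $q=0$, and $K^2=16n$ or $K^2=16n+8$ respectively.
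\end{Remark}

\end{document}
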